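\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}_d}
\newcommand{\hardy}{\mathbb{H}^2_d}
\newcommand{\fp}{\mathbb{C}\{\mathfrak{z}\}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\mrt}{\mathrm{t}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{The Non-commutative Fatou Theorem by Averaging over Rotations}
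\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fatou's theorem recovers the density of a positive measure on the circle from
the radial limits of its Poisson integral. Jury and Martin proved a version
for non-commutative (NC) measures, in which the density is an unbounded
operator on the full Fock space and the limit is taken in the strong resolvent
sense.

We give a short proof of their theorem. The radial approximants are Poisson
averages of the rotations of a single quadratic form, the resolvent of the
density is given by a supremum, and the supremum of an average is at most the
average of the suprema. No factorization theory, reproducing kernels or
compactness arguments are needed.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of the non-commutative Fatou theorem of
Jury and Martin \cite{JM-Fatou}. Classically, if $\mu$ is a finite positive
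measure on the unit circle, $\partial \D$, and $h_\mu$ is its Herglotz-Riesz
transform, then $\re h_\mu (r\zeta)$ tends almost everywhere to the density of
the absolutely continuous part of $\mu$ as $r \uparrow 1$ \cite{Fatou}. In the
non-commutative (NC) theory, $\mu$ is a positive functional on the operator
system generated by the left free shifts on the Fock space, $\hardy$. It
determines a positive quadratic form, $q_\mu$, which need not be closable. By a
theorem of Simon \cite{Simon}, there is a largest closable form below $q_\mu$,
and the self-adjoint operator, $T$, of its closure plays the part of the
density. The radial values of the Poisson integral are replaced by the bounded
operators $T_r = \re H_\mu (rR)$, where $H_\mu$ is the NC Herglotz-Riesz
transform and $R$ is the tuple of right free shifts. The theorem asserts that
the resolvents of $T_r$ converge strongly to those of $T$.

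Let us recall how this is proved in \cite{JM-Fatou}. The Toeplitz property of
$T$ is obtained from spaces of NC Cauchy transforms. Popescu's factorization
theorem \cite{Pop-entropy} is then extended to unbounded operators, in order to
write $I+T = x(R)^* x(R)$ with $x(R)$ outer, and an NC harmonic majorant
inequality gives
\begin{equation} \label{JMbound}
(I+T_r)^{-1} \leq x(rR)^{-1} \bigl( x(rR)^{-1} \bigr)^* .
\end{equation}
A bound in the other direction comes from factoring each $I + T_r$ and passing
to weak limits of the outer factors. Finally, weak convergence is improved to
strong convergence. The NC Lebesgue decomposition has since been developed
further \cite{JM-ncld,Naderi}, but we know of no other proof of the limit
formula.

We keep the plan of estimating the resolvent from both sides, but we factor
nothing. Let $U_\zeta$ be the unitary which multiplies words of length $n$ by
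$\zeta^n$, let $P_r$ be the Poisson kernel, and let $m$ be normalized Lebesgue
measure on $\partial \D$. The form of $T_r$ is the average of the rotated forms
$q_\mu (U_\zeta \, \cdot \, , U_\zeta \, \cdot \, )$ against $P_r$.
Consequently, (\ref{JMbound}) can be replaced by
\begin{equation} \label{newbound}
(I+T_r)^{-1} \leq \int_{\partial \D} U_\zeta^* (I+T)^{-1} U_\zeta \,
P_r (\zeta) \, m(d\zeta),
\end{equation}
whose right side visibly converges to $(I+T)^{-1}$. Both (\ref{newbound}) and
the opposite estimate are read off from one variational formula, and together
they give strong convergence at once.

The ingredients are all familiar. Lemma \ref{simon} is Simon's construction
\cite{Simon} (see also \cite{HSdS}). Variational descriptions of resolvents,
and the use of convexity to control mollifications, are standard in the theory
of $\Gamma$-convergence and Mosco convergence \cite{DalMaso,Mosco}. Inequality
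(\ref{newbound}) is a form of the operator convexity of the inverse, and
averaging over the $U_\zeta$ is a common device on the Fock space, for example
in \cite{DP}. Our contribution is the observation that these suffice.

\subsection{Readers' guide}
Section \ref{back} fixes notation. Section \ref{forms} constructs $T$ and
proves the NC Lebesgue decomposition, Theorem \ref{NCLD}. Section \ref{RN}
proves the limit formula, Theorem \ref{main}; from Section \ref{forms} it needs
only the construction of $T$. Together, these two theorems give the main result
of \cite{JM-Fatou}:

\begin{thm*}[Non-commutative Fatou Theorem, Jury--Martin]
Let $\mu$ be a positive NC measure. Its absolutely continuous part, $\mu_{ac}$,
is a positive NC measure, and
\[
\mu_{ac} (a_1^* a_2) = \ip{\sqrt{T} a_1}{\sqrt{T} a_2}; \qquad a_1, a_2 \in \A,
\]
for a unique positive semi-definite self-adjoint operator $T$ such that the
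free disk algebra, $\A$, is a core for $\sqrt{T}$. The operator $T$ is
$L$-Toeplitz, and for every $\eps >0$,
\[
\bigl( \re H_\mu (rR) + \eps I \bigr)^{-1} \longrightarrow (T + \eps I)^{-1}
\qquad \text{as } r \uparrow 1,
\]
in the strong operator topology.
\end{thm*}

No result of \cite{JM-Fatou} is used. Beyond basic Hilbert space theory, we
quote only the two standard facts (A) and (B) of Section \ref{back}.

\section{Background: The Fock space and NC measures} \label{back}

Our conventions are those of \cite{JM-Fatou}. In particular, inner products and
forms are conjugate linear in the first argument.

\subsection{The free shifts}
Fix $d \geq 1$, and let $\F^d$ be the set of words in the letters
$1, \dots , d$. We write $|\alpha|$ for the length of a word and $\alpha^\mrt$
for its reversal. The Fock space is $\hardy = \ell^2 (\F^d)$, with orthonormal
basis $\{ e_\alpha \}$ and vacuum vector $1 = e_\emptyset$. The linear span of
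the $e_\alpha$ is the space $\fp$ of free polynomials. The left and right free
shifts are given by $L_k e_\alpha = e_{k\alpha}$ and
$R_k e_\alpha = e_{\alpha k}$. With $Z^\alpha = Z_{i_1} \cdots Z_{i_n}$ for
$\alpha = i_1 \cdots i_n$, we have $L^\alpha e_\beta = e_{\alpha \beta}$ and
$R^{\alpha^\mrt} e_\beta = e_{\beta \alpha}$. Both tuples consist of isometries
with pairwise orthogonal ranges, and these are the only relations:

\begin{itemize}
\item[(A)] If $V_1, \dots , V_d$ are Hilbert space operators with
$V_j^* V_k = \delta_{j,k} I$, then there is a unital $*$-representation $\pi$
of $C^*(I, L_1, \dots , L_d)$ with $\pi (L_k) = V_k$ for all $k$
\cite{Coburn,Cuntz}.
\end{itemize}

The free disk algebra, $\A$, is the norm-closed unital algebra generated by the
$L_k$. Since $a e_\alpha = R^{\alpha^\mrt} a1$, an element $a \in \A$ is
determined by the vector $a1$. Identifying the two, we have
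$\fp \subseteq \A \subseteq \hardy$. The free disk system, $\mathscr{A}_d$, is
the norm closure of $\A + \A^*$. It contains $\A^* \A$, because
$(L^\alpha)^* L^\beta$ equals $L^\gamma$ if $\beta = \alpha \gamma$, equals
$(L^\gamma)^*$ if $\alpha = \beta \gamma$, and vanishes otherwise.

\subsection{Quadratic forms}
All forms are positive semi-definite and densely defined, and we abbreviate
$q(f,f)$ to $q(f)$. A form is \emph{closed} if its domain is complete in the
norm $(q(f) + \| f \|^2)^{1/2}$, and \emph{closable} if it has a closed
extension. A subspace which is dense in the domain for this norm is a
\emph{form core}.

\begin{itemize}
\item[(B)] Every closed form equals
$q_T (f,g) := \ip{\sqrt{T} f}{\sqrt{T} g}$, with domain $\Dom \sqrt{T}$, for a
unique self-adjoint $T \geq 0$ \cite[Chapter VI, Theorems 2.1 and 2.23]{Kato}.
\end{itemize}

A form core for $q_T$ is the same thing as a core for $\sqrt{T}$. A form $q$ in
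$\hardy$ is \emph{$L$-Toeplitz} if its domain is invariant under each $L_k$ and
$q(L_j f, L_k g) = \delta_{j,k} \, q(f,g)$. A self-adjoint $T \geq 0$ is
$L$-Toeplitz if $q_T$ is.

\subsection{NC measures and their Herglotz-Riesz transforms}

\begin{defn}
A (positive) \emph{NC measure} is a positive linear functional $\mu$ on
$\mathscr{A}_d$. Its form is $q_\mu (a_1, a_2) := \mu (a_1^* a_2)$, with domain
$\A$, and its \emph{Herglotz-Riesz transform} is the series
\begin{equation} \label{herglotz}
H_\mu (Z) := \mu (I) I + 2 \sum_{n=1}^\infty \sum_{|\gamma| = n}
\overline{\mu (L^\gamma)} \, Z^{\gamma^\mrt} .
\end{equation}
We call $\mu$ \emph{absolutely continuous} if $q_\mu$ is closable, and
\emph{singular} if no non-zero closable form on $\A$ lies below $q_\mu$.
\end{defn}

Like any positive functional on an operator system, $\mu$ is self-adjoint and
has norm $\mu (I)$. Put
$c_n := (\sum_{|\gamma| = n} |\mu (L^\gamma)|^2)^{1/2}$. Orthogonality of
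ranges shows that
$a := \sum_{|\gamma| = n} \overline{\mu (L^\gamma)} L^\gamma$ has norm $c_n$,
so $c_n^2 = \mu (a) \leq \mu (I) c_n$. For $Z = rR$, the $n$th inner sum in
(\ref{herglotz}) likewise has norm $r^n c_n \leq r^n \mu (I)$. Hence
\[
T_r := \re H_\mu (rR); \qquad 0<r<1,
\]
is a bounded self-adjoint operator.

If $B \neq 1$ is a contractive NC function in the unit row-ball, its \emph{NC
Clark measure} is the NC measure $\mu = \mu_B$ for which
$H_B := (I-B)^{-1} (I+B)$ differs from $H_\mu$ by an imaginary constant
\cite{Pop-freeharm,JM-freeCE}. In this case $T_r = \re H_B (rR)$, so that our
results also cover the formulation in terms of $B$ in
\cite[Section 6]{JM-Fatou}.

\section{Lebesgue decomposition of forms and of NC measures} \label{forms}

\subsection{The closable part of a form}
Let $q$ be a form with dense domain $\cD$ in a Hilbert space $\cH$. Call a
sequence $(p_n)$ in $\cD$ \emph{admissible for} $f \in \cH$ if $p_n \to f$ and
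$q(p_n - p_l) \to 0$ as $n,l \to \infty$. We include a proof of Simon's
theorem, in the form that we need.

\begin{lemma}[Simon \cite{Simon}] \label{simon}
There is a self-adjoint $T \geq 0$ such that $\Dom \sqrt{T}$ is the set of
vectors which have an admissible sequence, and
\begin{equation} \label{min}
q_T (f) = \min \bigl\{ \lim_n q(p_n) \ : \ (p_n) \text{ is admissible for } f
\bigr\} .
\end{equation}
Moreover, $\cD$ is a core for $\sqrt{T}$, and $q_T |_{\cD}$ is the largest
closable form on $\cD$ below $q$.
\end{lemma}

\begin{proof}
Let $\cK$ be the completion of $\cD$ in the norm $(q(p) + \| p \|^2)^{1/2}$,
and let $E : \cK \to \cH$ be the contraction extending the inclusion of $\cD$.
A sequence in $\cD$ is admissible for $f$ exactly when it converges in $\cK$ to
some $x$ with $Ex = f$, and then $\lim q(p_n) = \| x \|_{\cK}^2 - \| f \|^2$.
For $f \in \Ran E$, the preimage of least norm is the unique preimage $x_f$ in
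$(\Ker E)^\perp$. So the minimum in (\ref{min}) exists and equals $t(f)$, where
\[
t(f,g) := \ip{x_f}{x_g}_{\cK} - \ip{f}{g}; \qquad f,g \in \Ran E .
\]
The map $f \mapsto x_f$ is an isometry from $\Ran E$, normed by
$(t(f) + \| f \|^2)^{1/2}$, onto $(\Ker E)^\perp$. Hence $t$ is closed, and
$t = q_T$ by (B). On $\cD$ this map is the orthogonal projection of $\cK$ onto
$(\Ker E)^\perp$, so $\cD$ is a form core.

Constant sequences show that $q_T \leq q$ on $\cD$. Suppose that $s \leq q$ is
closable and that $(p_n)$ is admissible for $f \in \cD$. Then
$s(p_n - p_l) \to 0$, so closability gives
$s(f) = \lim s(p_n) \leq \lim q(p_n)$. Thus $s \leq q_T$ on $\cD$.
\end{proof}

We call $T$ the \emph{operator of} $q$. If $q$ is the restriction to $\cD$ of
the form of a bounded operator $A \geq 0$, then (\ref{min}) shows that $T=A$.

\subsection{The NC Radon-Nikodym derivative}
Let $\mu$ be an NC measure. Its \emph{NC Radon-Nikodym derivative} is the
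operator, $T$, of $q_\mu$. In terms of the operator norm of $a \in \A$,
\begin{equation} \label{normbound}
q_T (a) \leq q_\mu (a) \leq \mu (I) \| a \|^2
\qquad \text{and} \qquad \| a1 \| \leq \| a \| .
\end{equation}
Hence $\fp$ is dense in the space $\cK$ above, and restricting $q_\mu$ to $\fp$
changes neither $\cK$ nor $E$. \emph{Thus $T$ is also the operator of
$q_\mu |_{\fp}$}, and from now on we apply Lemma \ref{simon} with $\cD = \fp$.

\begin{thm}[NC Lebesgue decomposition] \label{NCLD}
The operator $T$ is $L$-Toeplitz. There are NC measures $\mu_{ac}$ and $\mu_s$
with $\mu = \mu_{ac} + \mu_s$ and
\begin{equation} \label{acformula}
\mu_{ac} (a_1^* a_2) = \ip{\sqrt{T} a_1}{\sqrt{T} a_2}; \qquad a_1, a_2 \in \A .
\end{equation}
The measure $\mu_{ac}$ is the largest absolutely continuous NC measure below
$\mu$, and $\mu_s$ is singular.
\end{thm}

\begin{proof}
Let $f = \sum_k L_k f_k$, where $f_1, \dots, f_d \in \hardy$. For free
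polynomials we have
\begin{equation} \label{split}
q_\mu \Bigl( \sum_k L_k p_k \Bigr) = \sum_k q_\mu (p_k) .
\end{equation}
So if $(p_{k,n})_n$ is admissible for $f_k$ for each $k$, then
$(\sum_k L_k p_{k,n})_n$ is admissible for $f$. Conversely, let $(p_n)$ be
admissible for $f$. The constant terms $\ip{1}{p_n}$ tend to $\ip{1}{f} = 0$,
so deleting them affects neither admissibility nor $\lim q_\mu (p_n)$. After
this deletion $p_n = \sum_k L_k (L_k^* p_n)$, and $(L_k^* p_n)_n$ is admissible
for $f_k$ by (\ref{split}). Therefore $f \in \Dom \sqrt{T}$ if and only if
every $f_k \in \Dom \sqrt{T}$, and taking minima in (\ref{split}) gives
$q_T (f) = \sum_k q_T (f_k)$. By polarization, $T$ is $L$-Toeplitz.

Now let $s$ be any $L$-Toeplitz form on $\fp$, and complete $\fp$, modulo null
vectors, with respect to $s$. The maps $V_k [p] := [L_k p]$ extend to
isometries with pairwise orthogonal ranges. With $\pi$ as in (A), the NC
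measure $\nu (x) := \ip{[1]}{\pi (x) [1]}$ satisfies $q_\nu = s$ on $\fp$.
Apply this to $s = q_T$ and to $s = q_\mu - q_T$ to obtain $\mu_{ac}$ and
$\mu_s$. Their sum agrees with $\mu$ on every $L^\alpha$, and so equals $\mu$.
Equation (\ref{acformula}) extends from $\fp$ to $\A$ by (\ref{normbound}).

Maximality of $\mu_{ac}$ is part of Lemma \ref{simon}. If $s \leq q_{\mu_s}$ is
closable, then $s + q_{\mu_{ac}}$ is closable and lies below $q_\mu$, so $s=0$.
\end{proof}

Since $\A$ is a core for $\sqrt{T}$, the form $q_T$ is the closure of
$q_{\mu_{ac}}$. By (B), this determines $T$ uniquely.

\section{The Radon-Nikodym formula} \label{RN}

\begin{thm} \label{main}
Let $\mu$ be an NC measure with NC Radon-Nikodym derivative $T$, and let
$T_r = \re H_\mu (rR)$. Then $T_r \geq 0$, and for every $\eps >0$,
$(T_r + \eps I)^{-1} \to (T + \eps I)^{-1}$ strongly as $r \uparrow 1$.
\end{thm}

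The proof rests on two identities, one for $T$ and one for $T_r$.

\subsection{The resolvent as a supremum}

\begin{lemma} \label{sup}
Let $q$ be a form with dense domain $\cD \subseteq \cH$, and let $T$ be its
operator. For $\eps >0$ and $h \in \cH$,
\[
\ip{h}{(T + \eps I)^{-1} h} = \sup_{p \in \cD}
\bigl( 2 \re \ip{h}{p} - q(p) - \eps \| p \|^2 \bigr) .
\]
\end{lemma}

\begin{proof}
Put $u := (T + \eps I)^{-1} h$, so that
$\ip{h}{f} = q_T (u,f) + \eps \ip{u}{f}$ for $f \in \Dom \sqrt{T}$. Completing
the square,
\[
2 \re \ip{h}{f} - q_T (f) - \eps \| f \|^2
= \ip{h}{u} - q_T (f-u) - \eps \| f-u \|^2 .
\]
Since $q_T \leq q$ on $\cD$, the supremum is at most $\ip{h}{u}$. By
(\ref{min}) there are $p_n \in \cD$ with $p_n \to u$ and
$q(p_n) \to q_T (u)$, and along this sequence the value $\ip{h}{u}$ is
approached.
\end{proof}

\subsection{Radial values as averages}
For $\zeta \in \partial \D$, let $U_\zeta e_\alpha := \zeta^{|\alpha|} e_\alpha$.
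This is a strongly continuous unitary group which preserves $\fp$. Let
$m_r (d\zeta) := (1-r^2) |1 - r\zeta|^{-2} \, m(d\zeta)$. The probability
measures $m_r$ satisfy $\int \zeta^n \, m_r (d\zeta) = r^{|n|}$ for
$n \in \mathbb{Z}$, and they converge weak-$*$ to the point mass at $1$ as
$r \uparrow 1$.

\begin{lemma} \label{poisson}
For every $p \in \fp$,
\[
\ip{p}{T_r p} = \int_{\partial \D} q_\mu (U_\zeta p) \, m_r (d\zeta) .
\]
In particular, $T_r \geq 0$.
\end{lemma}

\begin{proof}
Since $q_\mu (U_\zeta e_\alpha , U_\zeta e_\beta)
= \zeta^{|\beta| - |\alpha|} q_\mu (e_\alpha , e_\beta)$, we must check that
\[
\ip{e_\alpha}{T_r e_\beta}
= r^{\left| |\alpha| - |\beta| \right|} \, q_\mu (e_\alpha , e_\beta) .
\]
By (\ref{herglotz}),
$H_\mu (rR) e_\beta = \mu (I) e_\beta + 2 \sum_{\gamma \neq \emptyset}
r^{|\gamma|} \overline{\mu (L^\gamma)} \, e_{\beta \gamma}$. So if
$\alpha = \beta \gamma$, with $\gamma$ possibly empty, both sides equal
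$r^{|\gamma|} \overline{\mu (L^\gamma)}$. The case $\beta = \alpha \gamma$
follows by conjugation, and in all other cases both sides vanish.
\end{proof}

\subsection{Strong resolvent convergence}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps >0$. Put $\Delta := (T + \eps I)^{-1}$ and
$\Delta_r := (T_r + \eps I)^{-1}$, and define $M_r$ by
\[
M_r h := \int_{\partial \D} U_\zeta^* \Delta U_\zeta h \ m_r (d\zeta) .
\]
Then $0 \leq M_r \leq \eps^{-1} I$. The integrand is norm-continuous and equals
$\Delta h$ at $\zeta = 1$, so $M_r \to \Delta$ strongly. For $h \in \hardy$ and
$p \in \fp$, let
\begin{align*}
J (h,p) &:= 2 \re \ip{h}{p} - q_\mu (p) - \eps \| p \|^2, \\
J_r (h,p) &:= 2 \re \ip{h}{p} - \ip{p}{T_r p} - \eps \| p \|^2 .
\end{align*}
By Lemma \ref{sup}, $\ip{h}{\Delta h} = \sup_p J(h,p)$ and
$\ip{h}{\Delta_r h} = \sup_p J_r (h,p)$. By Lemma \ref{poisson}, and since
$U_\zeta$ is unitary,
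\begin{equation} \label{key}
J_r (h,p) = \int_{\partial \D} J (U_\zeta h , U_\zeta p) \, m_r (d\zeta) .
\end{equation}

The integrand in (\ref{key}) is at most $\ip{U_\zeta h}{\Delta U_\zeta h}$.
Taking the supremum over $p$ gives
\begin{equation} \label{upper}
\Delta_r \leq M_r .
\end{equation}
The integrand is also continuous in $\zeta$, so $J_r (h,p) \to J(h,p)$. Hence
$\liminf_r \ip{h}{\Delta_r h} \geq J(h,p)$, and taking the supremum over $p$
gives
\begin{equation} \label{lower}
\liminf_{r \uparrow 1} \, \ip{h}{\Delta_r h} \geq \ip{h}{\Delta h} .
\end{equation}
By (\ref{upper}), $0 \leq M_r - \Delta_r \leq \eps^{-1} I$. Therefore
\[
\| (M_r - \Delta_r) h \|^2 \leq \eps^{-1} \ip{h}{(M_r - \Delta_r) h},
\]
and the right side tends to $0$ by (\ref{lower}), because
$M_r h \to \Delta h$. We conclude that $\Delta_r h \to \Delta h$.
\end{proof}

This completes the proof of the NC Fatou Theorem. As usual, the resolvents then
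converge strongly at every $\lambda \in \C \setminus [0, \infty)$. Indeed,
taking $\eps = 1$, we have $(T_r - \lambda I)^{-1} = \varphi (\Delta_r)$ and
$(T - \lambda I)^{-1} = \varphi (\Delta)$ for
$\varphi (x) = x/(1 - (1+\lambda) x)$, which is a uniform limit of polynomials
on $[0,1]$.

\begin{remark}
The argument applies unchanged to any form $q$ on $\fp$, Toeplitz or not, and
to any probability measures $\nu_i$ converging weak-$*$ to the point mass at
$1$. It shows that the operators of the forms
$p \mapsto \int q(U_\zeta p) \, \nu_i (d\zeta)$ converge to the operator of $q$
in the strong resolvent sense. For example, the Fej\'er kernels give
\[
\mu (I) I + 2 \re \sum_{0 < |\gamma| < N} \Bigl( 1 - \frac{|\gamma|}{N} \Bigr)
\overline{\mu (L^\gamma)} \, R^{\gamma^\mrt} \ \longrightarrow \ T
\]
in this sense as $N \to \infty$.
\end{remark}

\subsection{Inner functions}
The applications to Clark measures at the end of \cite[Section 6]{JM-Fatou} can
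also be obtained without outer factors. Recall that a contractive NC function
$B$ defines a contraction $B(R)$ on $\hardy$, and that $B$ is \emph{inner} if
$B(R)$ is an isometry. Comparing matrix entries shows that
$B(rR) = \int U_\zeta B(R) U_\zeta^* \, m_r (d\zeta)$, so $B(rR) \to B(R)$
strongly.

\begin{cor}[Jury--Martin]
Let $B \neq 1$ be a contractive NC function, and let $T$ be the NC
Radon-Nikodym derivative of $\mu_B$. Then
$\Ran (I - B(R)) \subseteq \Dom \sqrt{T}$, and
\[
\| \sqrt{T} (I - B(R)) g \|^2 \leq \| g \|^2 - \| B(R) g \|^2;
\qquad g \in \hardy .
\]
If $B$ is inner, then $\mu_B$ is singular.
\end{cor}

\begin{proof}
Put $f_r := (I - B(rR)) g$, so that $f_r \to f := (I - B(R)) g$. Since
$H_B (rR) f_r = (I + B(rR)) g$, for every $\delta >0$ we have
\[
\ip{f_r}{T_r (I + \delta T_r)^{-1} f_r} \leq \ip{f_r}{T_r f_r}
= \| g \|^2 - \| B(rR) g \|^2 .
\]
The operators
$T_r (I + \delta T_r)^{-1} = \delta^{-1} (I - (I + \delta T_r)^{-1})$ have norm
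at most $\delta^{-1}$, and they converge strongly to $T (I + \delta T)^{-1}$ by
Theorem \ref{main}. Let $r \uparrow 1$ and then $\delta \downarrow 0$. The
first assertion follows from the spectral theorem and monotone convergence.

If $B$ is inner, then $\sqrt{T}$ vanishes on $\Ran (I - B(R))$, so it suffices
to show that this range is dense. A vector $h$ orthogonal to it is fixed by the
contraction $B(R)^*$, and hence by $B(R)$. If $h \neq 0$, its homogeneous
component of lowest degree gives $B(0) = 1$. Since $\| B(R) 1 \| \leq 1$, this
forces $B = 1$, which we have excluded. Thus $T=0$ and $\mu_B$ is singular.
\end{proof}

\end{document}
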